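\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}

\title[Orders of torsion points on curves]{The orders of torsion points on hyperelliptic and superelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G30, 14H40, 14H45}

\begin{document}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge0$. An elliptic curve over $k$ has points of every order, unless it is supersingular. For curves of higher genus, embedded in their Jacobians, some orders are excluded. Let $n>d\ge2$ be coprime integers with $p\nmid d$, and let $C$ be the smooth projective model of
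\begin{equation}\label{super}
y^d=f(x),
\end{equation}
where $f$ is monic of degree $n$ and has no multiple root. This curve has a single point $O$ at infinity. By the \emph{order} of a point $P$ of $C$ we mean the order of the class of $P-O$ in the Jacobian. Following Bekker and Zarhin \cite{BZ}, we call an integer $m\ge2$ \emph{$(n,d)$-reachable} over $k$ if some curve \eqref{super} has a point of order $m$. The problem is to find the reachable integers.

In the hyperelliptic case $d=2$, $n=2g+1$, Zarhin \cite{Z19} proved that no $m$ with $3\le m\le 2g$ is reachable. Curves with points of order $2g+1$ are studied in \cite{BZ20}. Explicit polynomial identities, going back to Flynn \cite{Fl}, show that in characteristic zero every $m$ with $2g+1\le m\le4g+3$ is reachable \cite{BZ}. For general $d$, Bekker and Zarhin showed that a reachable $m\ne d$ is at least $n$, and that a reachable $m<2n$ is congruent to $0$ or $n$ modulo $d$. In characteristic zero they also decided the first two candidates above $n$, namely $d\lfloor (n+d)/d\rfloor$ and $n+d$.

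In this paper we solve the hyperelliptic case in every genus and every characteristic. The orders that occur in genus $g$ are exactly
\begin{equation}\label{answer}
2,\quad 2g+1,\quad 2g+2,\quad 2g+3,\quad\dots
\end{equation}
(see Theorem \ref{main}). Orders divisible by $p$ are included, and so is $p=2$ if one uses the equation $y^2+q(x)y=f(x)$. The curve and the point can be found over $\R$, over $\Q_p$, and more generally over any large field in the sense of Pop. For given $g$ and $m$, they can be found over all but finitely many finite fields. As a consequence we determine the degrees of the fundamental solutions of the Pell--Abel equation over these fields (Corollary \ref{pell}).

For $d\ge3$ we obtain two results. If $n\le m<2n$, and $p=0$ or $p>m$, then $m$ is reachable if and only if
\begin{equation}\label{crit}
m\equiv0\ \text{ or }\ m\equiv n\pmod d,\qquad\text{and}\qquad
\Big\lfloor\frac md\Big\rfloor+\Big\lfloor\frac{m-n}d\Big\rfloor\ge m-n
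\end{equation}
(Theorem \ref{small}). If $d=3$ and $p=0$, then for each $n$ all but finitely many $m$ are reachable (Theorem \ref{trig}).

We now explain the proof of \eqref{answer}. Arrange the monomials in $x$ and $y$ by their pole orders at $O$, and form the matrix of their Taylor coefficients at $P$. The relation $mP\sim mO$ says that a certain submatrix drops rank; its minors are determinants of the type considered in \cite{Ca}, \cite{On} and \cite{Bo}. For $m>2g$ this is a condition of codimension at most $g$ on $2g$ parameters. The difficulty is that the solutions might all be singular curves, or points of smaller order. We therefore solve the equations near a curve with two rational components and $g+1$ nodes, which we smooth with the parameters
\[
s^2,\quad w_1s^{m-2g},\quad\dots,\quad w_gs^{m-2g}.
\]
This choice has three useful properties. The smoothing parameters vanish at $s=0$ precisely when $m\ge2g+1$. The $g$ equations reduce, modulo $s$, to $w_i=\text{constant}$, so they are solvable whatever $p$ is. Finally, the limit of the function with divisor $mO-mP$ has a simple zero, so the order of $P$ cannot be a proper divisor of $m$.

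Twisting a line bundle on a degenerating curve, and then adjusting the smoothing parameters, is an idea familiar from the extension of the double ramification cycle by Holmes \cite{Ho} and by Marcus and Wise \cite{MW}. We carry it out directly and use none of their results. Over $\C$, the Pell--Abel equation has been treated by Gendron \cite{Ge} and by Bogatyrev and Gendron \cite{BG}, and our Corollary \ref{pell} is known there. The list \eqref{answer} over $\C$ is also accessible to their transcendental methods. The point of Theorem \ref{main} is that it holds in positive characteristic and over fields that are not algebraically closed.

Section 2 collects the facts that we need. Section 3 treats hyperelliptic curves, and Section 4 the curves \eqref{super} for general $d$. For $d\ge3$ the problem is not completely solved here. The exceptional set in Theorem \ref{trig} is not made explicit, and we prove nothing about $m\ge2n$ when $d\ge4$.

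Throughout, $\sim$ denotes linear equivalence, and $\langle d,n\rangle$ is the set of integers $di+nj$ with $i,j\ge0$.

\section{Preliminaries on the Curves and Their Jacobians}

In this section and the next, $k$ need not be algebraically closed. Besides \eqref{super} we consider the nonsingular affine curves
\begin{equation}\label{hyp}
y^2+q(x)y=f(x),\qquad \deg q\le g,\quad f\ \text{monic of degree }2g+1,
\end{equation}
with $g\ge1$, for which we put $d=2$ and $n=2g+1$. A smooth curve of genus $g$ has such a model as soon as it is a separable double cover of $\PP^1_k$ with a $k$-rational ramification point $O$. Nonsingularity means that the discriminant, a polynomial over $\Z$ in the coefficients, is not zero; see \cite{Lo}. If $p\ne2$ we may take $q=0$.

For both \eqref{super} and \eqref{hyp}, the functions that are regular away from $O$ have the basis
\begin{equation}\label{mono}
x^iy^j\qquad(i\ge0,\ 0\le j<d).
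\end{equation}
The pole orders $di+nj$ of these monomials are distinct.

\begin{lemma}\label{semigroup}
Let $P\ne O$ be a point of finite order $m$. Then $m\in\langle d,n\rangle$. If $x$ is ramified at $P$, then $m=d$. Otherwise $m\ge n$.
\end{lemma}

\begin{proof}
Let $h$ have divisor $mP-mO$. Writing $h$ in the basis \eqref{mono}, we see that $m\in\langle d,n\rangle$; in particular $m\ge d$. If $x$ is ramified at $P$, then $x-x(P)$ has divisor $dP-dO$, so $m=d$. If $m<n$, then $h$ is a polynomial in $x$. It then vanishes on the whole fibre of $x$ through $P$, so $x$ is ramified at $P$.
\end{proof}

This is the restriction found in \cite{Z19} and \cite{BZ}.

\begin{lemma}\label{rank}
Fix $g$ and $m\ge3$. The existence of a curve \eqref{hyp} over $k$ with a $k$-rational point of order $m$ is expressed by an existential sentence in the language of rings, independent of $k$.
\end{lemma}

\begin{proof}
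Such a point $P=(a,b)$ is unramified, so $2b+q(a)\ne0$ and $x-a$ is a local parameter. The Taylor coefficients of the monomials \eqref{mono} in $x-a$ are universal polynomials over $\Z$ in $a$, $b$, $(2b+q(a))^{-1}$ and the coefficients of $q$ and $f$. Let $M_j$ be the matrix whose columns consist of the first $j$ Taylor coefficients of the monomials of pole order at most $j$. Then $jP\sim jO$ if and only if the columns of $M_j$ are linearly dependent. So $P$ has order $m$ if and only if this holds for $j=m$ and for no $j$ with $0<j<m$. These are conditions on the vanishing or non-vanishing of minors.
\end{proof}

A field $k$ is \emph{large} if every smooth curve over $k$ with a rational point has infinitely many. Examples are algebraically closed fields, real closed fields, and fields complete for a nontrivial absolute value. Large fields are infinite.

\begin{lemma}\label{large}
Suppose that an existential sentence in the language of rings holds in $k((s))$ for every infinite field $k$. Then it holds in every large field, and in all but finitely many finite fields.
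\end{lemma}

\begin{proof}
A large field $k$ is existentially closed in $k((s))$ by \cite[Proposition 1.1]{Po}. This gives the first assertion. If the sentence failed in infinitely many finite fields, it would fail in a non-principal ultraproduct of them. Such an ultraproduct is pseudo-algebraically closed \cite{Ax}, and hence large \cite{Po}.
\end{proof}

The remaining lemmas are used only in Section 4.

\begin{lemma}\label{thom}
Let $k$ be algebraically closed, with $p=0$ or $p>m$. Let $\pi_1,\dots,\pi_r$ be partitions of $m$, having $l_1,\dots,l_r$ parts, such that $\sum_i(m-l_i)=m-1$. Let $\lambda_1,\dots,\lambda_r\in k$ be distinct. Then there is a map $\PP^1\to\PP^1$ of degree $m$ that is totally ramified over $\infty$ and has ramification type $\pi_i$ over $\lambda_i$.
\end{lemma}

Over $\C$ this is a theorem of Thom \cite{Th}; see also \cite[Section 5]{EKS}. It amounts to the existence of permutations of types $\pi_i$ whose product is an $m$-cycle. If $p>m$, they generate a group of order prime to $p$, and the cover exists over $k$ by Grothendieck's description of the prime-to-$p$ fundamental group \cite[XIII, 2.12]{SGA}.

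Let $\mathcal A\to S$ be a principally polarized abelian scheme of relative dimension $g$ over a smooth irreducible complex variety. Over a small ball in $S$, the coordinates of a point with respect to a continuous basis of the period lattice define the \emph{Betti map} to $(\R/\Z)^{2g}$. It is a group isomorphism on each fibre. After replacing $S$ by a finite \'etale cover, we may fix a level structure and map $\mathcal A$ to the universal abelian variety.

\begin{lemma}[Gao]\label{gao}
Suppose that the geometric generic fibre of $\mathcal A$ is simple. Let $X\subset\mathcal A$ be an irreducible subvariety that dominates $S$ and whose multiples are Zariski dense in $\mathcal A$. If the image of $X$ in the universal abelian variety has dimension at least $g$, then the restriction of the Betti map to $X$ has rank $2g$ at some smooth point.
\end{lemma}

This is \cite[Theorem 1.1]{Ga} in the case where the only abelian subschemes, even after a finite cover, are $0$ and $\mathcal A$.

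\begin{lemma}\label{simple}
Let $d=3$ and $k=\C$. The Jacobians of the curves \eqref{super} have dimension $n-1$ and depend on $n-2$ moduli, and the geometric generic one is simple.
\end{lemma}

\begin{proof}
The genus is $n-1\ge3$. By Torelli's theorem and the finiteness of the automorphism group, the polarized Jacobian determines $C$, the automorphism of order three and $O$ up to finitely many choices. These determine $x$ up to an affine substitution. Since $f$ has $n$ free coefficients, the number of moduli is $n-2$.

For $n\ge5$, Zarhin \cite{Z04} proved that the endomorphism ring is $\Z[\zeta_3]$ whenever $f$ has Galois group $S_n$. This applies to the generic $f$.

Let $n=4$, and suppose that the generic Jacobian is not simple. Its isotypic components are stable under $\Z[\zeta_3]$. So it is isogenous either to the cube of an elliptic curve, or to the product of an elliptic curve and an abelian surface that both admit $\Z[\zeta_3]$. A polarized abelian variety with an action of $\Z[\zeta_3]$ of signature $(r,r')$ has $rr'$ moduli. In both cases there is therefore at most one modulus, whereas $n-2=2$.
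\end{proof}

\section{Points of Every Order on Hyperelliptic Curves}

Our main result is as follows.

\begin{theorem}\label{main}
Let $g\ge1$ and $m\ge2$. Let $k$ be a large field, for instance an algebraically closed field of any characteristic. There is a curve \eqref{hyp} of genus $g$ over $k$ with a $k$-rational point of order $m$ if and only if $m=2$ or $m\ge2g+1$. The same holds for every finite field whose cardinality exceeds a bound depending only on $g$ and $m$.
\end{theorem}

We deduce it from the corresponding statement over a field of Laurent series.

\begin{proposition}\label{laurent}
Let $m\ge2g+1$, and let $k$ be a field with more than $g$ elements. Then there is a curve \eqref{hyp} of genus $g$ over $k((s))$ with a rational point of order $m$.
\end{proposition}

The proof needs a family of curves and three lemmas about it. Put $\nu=m-2g\ge1$. Choose distinct elements $b_0=0,b_1,\dots,b_g$ of $k$, and write
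\[
x_i=x-b_i,\qquad H=\prod_{i=0}^gx_i,\qquad H_i=H/x_i .
\]
For $1\le i\le g$ define
\begin{equation}\label{ci}
c_i=\frac{(-1)^mH_0(0)^2}{b_i^{\nu}\,H_0'(b_i)^2}\in k^\times .
\end{equation}
Let $\Lambda=k[[s,z_1,\dots,z_g]]$ and $\Lambda_0=\Lambda/s\Lambda$. We set
\[
w_i=c_i+z_i,\qquad t_0=s^2,\qquad t_i=w_is^{\nu}\quad(1\le i\le g).
\]
Let $\cX$ be the double cover of $\PP^1_\Lambda$ given by
\begin{equation}\label{family}
y(H-y)=\sum_{i=0}^gt_iH_i^2,
\end{equation}
with coordinates $1/x$ and $\eta=y/x^{g+1}$ near $x=\infty$. The direct image of $\cO_\cX$ on $\PP^1_\Lambda$ is $\cO\oplus\cO(-g-1)$. Thus $\cX$ is projective and flat over $\Lambda$, with geometrically connected fibres of arithmetic genus $g$. Its involution is $\iota:y\mapsto H-y$. Over $x=\infty$ the equation becomes $\eta(1-\eta)=0$. We let $P$ be the section $x=\infty$, $\eta=1$. It lies in the smooth locus of $\cX$ over $\Lambda$.

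The subscheme $\cX_0$ defined by $s=0$ is the union of two copies of $\PP^1_{\Lambda_0}$,
\[
Y:\ y=H,\qquad Y':\ y=0 .
\]
They cross transversally along the sections $N_i$ given by $x=b_i$, $y=0$, for $0\le i\le g$. The section $P$ meets $Y$.

We work on the $s$-adic completion $\widehat\cX$, whose underlying space is that of $\cX_0$. It is covered by the open sets
\[
V=Y\setminus Y',\qquad V'=Y'\setminus Y,\qquad
U_i=\{x\ne\infty,\ x\ne b_j\text{ for }j\ne i\}\quad(0\le i\le g).
\]

\begin{lemma}\label{nodes}
{\rm(1)} There are functions $u_i$, $v_i$ on $U_i$, interchanged by $\iota$, with $u_iv_i=t_i$. The pair $(u_i,v_i)$ restricts to $(x_i,0)$ on $Y$ and to $(0,x_i)$ on $Y'$.

{\rm(2)} The equations $u_0=v_0=s$ define a section $O$ of $\cX$ over $\Lambda$. It is fixed by $\iota$ and reduces to $N_0$.
\end{lemma}

\begin{proof}
(1) On $U_i$ put $y_i=y/H_i$ and $r_i=\sum_{j\ne i}t_j/x_j^2$. Then \eqref{family} reads
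\[
y_i(x_i-y_i)=t_i+r_ix_i^2 .
\]
Since $s$ divides $r_i$, the equation $\rho(1-\rho)=r_i$ has the solution $\rho_i=r_i+r_i^2+2r_i^3+\cdots$. This is a series with integer coefficients that converges $s$-adically. Put
\[
u_i=y_i-\rho_ix_i,\qquad v_i=x_i-y_i-\rho_ix_i .
\]
Then $u_iv_i=y_i(x_i-y_i)-\rho_i(1-\rho_i)x_i^2=t_i$. The other assertions are immediate.

(2) The equations are equivalent to
\[
x=\frac{2s}{1-2\rho_0(x)},\qquad y_0=s+\rho_0(x)\,x .
\]
Successive approximation gives a solution with $x\in s\Lambda$. It lies on $\cX$, since the equation of $\cX$ is equivalent to $u_0v_0=s^2$. This is the section $O$.

Let $Q$ be the quotient of the ring of $U_0$ by $(u_0-s,v_0-s)$. Then $Q/sQ$ is the ring $\Lambda_0$ of $N_0$. As $Q$ is $s$-adically complete, the map $\Lambda\to Q$ is surjective. Evaluation at $O$ is a left inverse of it, so $Q=\Lambda$.
\end{proof}

Next we extend the divisor class $mP-mO$ across $s=0$. Define
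\begin{equation}\label{phi}
\varphi_0=\frac{(u_0-s)^m}{u_0^{\,g}}\ \text{ on }U_0,\qquad
\varphi_i=u_i\ \text{ on }U_i\quad(1\le i\le g).
\end{equation}
The function $\varphi_0$ is regular. Indeed, its terms are integer multiples of $u_0^{j-g}s^{m-j}$, and for $j<g$ this equals $v_0^{g-j}s^{\nu+j}$.

\begin{lemma}\label{bundle}
There is an invertible subsheaf $\cL\subset\cO_\cX(mP)$ whose completion is generated by $\varphi_i$ on $U_i$, is generated by $s^\nu$ on $V'$, and equals $\cO(mP)$ on $V$. Where $s$ is invertible, $\cL=\cO(mP-mO)$.
\end{lemma}

\begin{proof}
On $U_i\cap V$ the function $u_i$ is a unit, and hence so is $\varphi_i$. On $U_i\cap V'$ the function $v_i$ is a unit, and
\begin{equation}\label{other}
\varphi_0=(-1)^ms^{\nu}v_0^{\,g}\Big(1-\frac s{v_0}\Big)^m,\qquad
\varphi_i=s^\nu\,\frac{w_i}{v_i}\quad(1\le i\le g).
\end{equation}
So there $\varphi_i$ is $s^\nu$ times a unit. Since $U_i\cap U_j\subset V\cup V'$ for $i\ne j$, the local descriptions glue to a coherent subsheaf on $\widehat\cX$.

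Restriction of functions to $V\cup V'$ is injective modulo $s$, and therefore injective, because $s$ is not a zero divisor. Hence the $\varphi_i$ are not zero divisors, and the subsheaf is invertible. By Grothendieck's existence theorem \cite[5.1.4]{EGA}, it is the completion of an invertible subsheaf $\cL$ of $\cO_\cX(mP)$.

Let $\cI$ be the ideal of $O$. It remains to show that each of $\cL$ and $\cI^m(mP)$ contains the other multiplied by a power of $s$. This can be checked on $\widehat\cX$. On $V$, $V'$ and $U_i$ with $i\ge1$ it is clear, since there $\cI$ is the unit ideal and $u_i$ divides $s^\nu$. On $U_0$ the identity $s(v_0-s)=-v_0(u_0-s)$ gives
\[
s\cI\subset(u_0-s)\subset\cI .
\]
The assertion now follows from $u_0^g\varphi_0=(u_0-s)^m$ and $s^{2g}\varphi_0=v_0^g(u_0-s)^m$.
\end{proof}

\begin{lemma}\label{special}
The sheaf $\cL$ is trivial on $Y$ and on $Y'$. For every $\Lambda_0$-module $M$ there is a functorial isomorphism
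\[
H^0(\cX_0,\cL\otimes M)\cong\{\alpha\in M:\ z_1\alpha=\dots=z_g\alpha=0\}.
\]
The section corresponding to $\alpha$ restricts on $Y$ to $\alpha\,x^{m-g}H_0(x)$.
\end{lemma}

\begin{proof}
We identify $\cL|_Y$ with its image in $\cO_Y(mP)$. By \eqref{phi} it is generated by $x^{m-g}$ near $N_0$, and by $x_i$ near $N_i$ for $i\ge1$. So it is freely generated by the polynomial
\[
e=x^{m-g}H_0(x),
\]
which has degree $m$.

Division by $s^\nu$ on $V'$ identifies $\cL|_{Y'}$ with a sheaf of rational functions on $Y'$. By \eqref{other}, the generators $\varphi_0$ and $\varphi_i$ become $(-1)^mx^g$ and $w_i/x_i$. So $\cL|_{Y'}$ is freely generated by
\[
e'=x^g/H_0(x).
\]

The sequence
\[
0\to\cL|_{\cX_0}\to\cL|_Y\oplus\cL|_{Y'}\to\bigoplus_{i=0}^g\cL|_{N_i}\to0
\]
consists of $\Lambda_0$-flat sheaves, so it remains exact after tensoring with $M$. A section of $\cL\otimes M$ is therefore a pair $(\alpha e,\beta e')$, with $\alpha,\beta\in M$, whose two members have the same coefficient with respect to $\varphi_i$ at each $N_i$. The conditions are
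\[
\alpha H_0(0)=\frac{(-1)^m\beta}{H_0(0)},\qquad
\alpha\,b_i^{m-g}H_0'(b_i)=\frac{\beta\,b_i^g}{w_iH_0'(b_i)}\quad(1\le i\le g).
\]
The first one determines $\beta$. By \eqref{ci}, the others then say that $(w_i-c_i)\alpha=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{laurent}]
We first solve the equations. By cohomology and base change \cite[\S5]{Mu}, the cohomology of $\cL$ is computed, after any base change, by a map of finite free $\Lambda$-modules. Since $\Lambda$ is local, we may assume that the entries of this map lie in the maximal ideal. By Lemma \ref{special}, on the closed fibre $\cL$ has degree $0$ and $h^0=1$, hence $h^1=g$. So the map has the form
\begin{equation}\label{Phi}
(\Phi_1,\dots,\Phi_g):\Lambda\longrightarrow\Lambda^g .
\end{equation}
Lemma \ref{special} says that an element of a $\Lambda_0$-module is killed by all the $\Phi_j$ if and only if it is killed by all the $z_i$. Apply this to the element $1$ of $\Lambda_0/(\Phi_1,\dots,\Phi_g)$ and of $\Lambda_0/(z_1,\dots,z_g)$. We find that these two ideals of $\Lambda_0$ are equal. Thus $s,\Phi_1,\dots,\Phi_g$ is a regular system of parameters of $\Lambda$, and
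\[
\Lambda/(\Phi_1,\dots,\Phi_g)=k[[s]] .
\]
From now on $\cX$, $\cL$, $P$ and $O$ denote their pull-backs to this ring. The $w_i$ become units of $k[[s]]$. Let $C$ be the generic fibre, a curve over $K=k((s))$.

We show that $C$ is smooth. The non-smooth locus of $\cX$ over $k[[s]]$ is closed, and it meets the closed fibre only at the $N_i$. By Lemma \ref{nodes}(1), the completed local ring at $N_i$ is a quotient of $k[[s,u_i,v_i]]/(u_iv_i-t_i)$. The two rings agree modulo $s$ and are flat over $k[[s]]$, so they are equal. The non-smooth locus there is $u_i=v_i=0$, and on it $t_i=0$. Since $t_i$ is a unit times a power of $s$, this locus does not meet $C$.

So $C$ is a smooth curve of genus $g$. The double cover $x$ is separable because $H\ne0$, and $O$ is a rational ramification point. Hence $(C,O)$ has a model \eqref{hyp} over $K$.

Over $k[[s]]$ the map \eqref{Phi} is zero. So $\cL$ has a section $h$ whose restriction to the closed fibre corresponds to $\alpha=1$ in Lemma \ref{special}. By Lemma \ref{bundle}, $h$ is a nonzero function on $C$ with divisor $mO-mP$. Its reduction on $Y$ is
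\begin{equation}\label{red}
\bar h=x^{m-g}(x-b_1)\cdots(x-b_g).
\end{equation}

Let $m/l$ be the order of $P$. Then $h=c\,h_1^{\,l}$ with $c\in K^\times$ and $h_1\in K(C)$. The local ring of $\cX$ at the generic point of $Y$ is a discrete valuation ring with uniformizer $s$ and residue field $k(x)$. Multiplying $h_1$ by a power of $s$, we may assume that it is a unit of this ring. Then $c$ is a unit too, and $\bar h=\bar c\,\bar h_1^{\,l}$ in $k(x)$. But \eqref{red} has a simple zero at $b_1$. Hence $l=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition is necessary by Lemma \ref{semigroup}. For $m\ge2g+1$ it is sufficient by Proposition \ref{laurent} and Lemmas \ref{rank} and \ref{large}. For $m=2$ we only need a rational ramification point other than $O$. If $p\ne2$, take $q=0$ and let $f$ have $2g+1$ distinct roots in $k$. If $p=2$, take the point $(0,0)$ on $y^2+xy=x^{2g+1}+x$.
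\end{proof}

Suppose that $p\ne2$, and let $D\in k[x]$ be monic and squarefree of degree $2g+2$. The \emph{Pell--Abel equation} asks for polynomials $A$ and $B\ne0$ with $A^2-DB^2\in k^\times$. A solution is \emph{fundamental} if its degree, $\deg A$, is minimal. Clearly $\deg A\ge g+1$.

\begin{corollary}\label{pell}
Let $g\ge1$ and $N\ge g+1$. Let $k$ be a large field, or a finite field with sufficiently many elements, of characteristic different from $2$. Then for some $D$ as above the Pell--Abel equation has a fundamental solution of degree $N$.
\end{corollary}

\begin{proof}
Take a point $P$ of order $2N$ as in Theorem \ref{main}, and let $\iota$ be the hyperelliptic involution. The class of $P-\iota P\sim2(P-O)$ has order $N$. Moving $x(P)$ to infinity gives a model $y^2=D(x)$ with $D$ monic of degree $2g+2$, whose points at infinity are $P$ and $\iota P$. The solutions correspond to the nonconstant functions $A+By$ with divisor supported on these two points. That divisor is $\pm(\deg A)(P-\iota P)$.
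\end{proof}

\section{Orders of Points on Superelliptic Curves}

We return to the curves \eqref{super} over an algebraically closed field $k$ with $p\nmid d$. For orders below $2n$, only the monomials \eqref{mono} with $j\le1$ are involved. The question then becomes one about covers of $\PP^1$.

\begin{theorem}\label{small}
Let $n\le m<2n$. If $m$ is $(n,d)$-reachable over $k$, then \eqref{crit} holds. The converse is true if $p=0$ or $p>m$.
\end{theorem}

\begin{proof}
Put $a=\lfloor m/d\rfloor$ and $b=\lfloor(m-n)/d\rfloor$.

Let $P$ have order $m$. We may assume that $x(P)=0$, and $y(P)\ne0$ by Lemma \ref{semigroup}. A function with divisor $mP-mO$ has the form
\[
h=A(x)-B(x)y,\qquad\deg A\le a,\quad\deg B\le b .
\]
Its pole order $m$ is $d\deg A$ or $n+d\deg B$, which gives the congruence. Since $h$ vanishes at $P$ but at no other point over $x=0$, we have $A(0)B(0)\ne0$. After scaling $h$, its norm to $k(x)$ is
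\begin{equation}\label{norm}
A^d-B^df=x^m .
\end{equation}
The function $R=A^d/x^m$ has degree $m$, its only pole is $x=0$, and $R-1=B^df/x^m$.

We claim that $R$ is separable. Otherwise $p\mid m$, and $R$ and $R-1$ are $p$-th powers. Then $A^d$ and $(By)^d$ are $p$-th powers in $k(C)$. As $p\nmid d$, so are $A$ and $By$, and hence so is $h$. This contradicts the assumption that $P$ has order $m$.

By the Riemann--Hurwitz formula, $R^{-1}\{0,1,\infty\}$ has at least $m+2$ points. These points lie among $0$, $\infty$ and the roots of $ABf$. Hence $a+b+n+2\ge m+2$, which is the inequality in \eqref{crit}.

Conversely, assume \eqref{crit}, with $p=0$ or $p>m$. Put $\epsilon=m-da$ and $\epsilon'=m-n-db$. Exactly one of them is zero, since $d\nmid n$. Consider the following partitions of $m$, in which the zero part is omitted:
\[
\pi_1=(\underbrace{d,\dots,d}_{a},\epsilon),\qquad
\pi_2=(\underbrace{1,\dots,1}_{n},\underbrace{d,\dots,d}_{b},\epsilon').
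\]
Together they have $a+b+n+1$ parts. Add $a+b+n-m\ge0$ partitions of type $(2,1,\dots,1)$. The sum in Lemma \ref{thom} is then
\[
2m-(a+b+n+1)+(a+b+n-m)=m-1 .
\]
So there is a rational function $R$ of degree $m$, with a single pole, that has the types $\pi_1$ over $0$ and $\pi_2$ over $1$.

Choose the coordinate $x$ so that the pole is $0$ and the point belonging to the part $\epsilon$ or $\epsilon'$ is $\infty$. Then $R=A^d/x^m$ and $R-1=B^df/x^m$, where $f$ is monic and squarefree of degree $n$, and $A$, $B$, $f$ do not vanish at $0$. Thus \eqref{norm} holds. On the curve $y^d=f(x)$, the function $A-By$ can vanish only over $x=0$, and there it vanishes only at $P=(0,A(0)/B(0))$. Its divisor is therefore $mP-mO$. The order of $P$ divides $m$, and it is at least $n>m/2$ by Lemma \ref{semigroup}. So it equals $m$.
\end{proof}

For $m=d\lfloor(n+d)/d\rfloor$ and $m=n+d$ this recovers the criteria of \cite{BZ}. The cases $d=3$ and $d\ge4$ behave differently.

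\begin{corollary}\label{gap}
{\rm(1)} Let $d=3$ and $p=0$. An integer $m$ with $n\le m<2n$ is reachable if and only if $m\in\langle3,n\rangle$.

{\rm(2)} Let $d\ge4$. No integer $m$ with $\frac{d-1}{d-2}\,n\le m<2n$ is reachable.
\end{corollary}

\begin{proof}
In the notation above, the inequality in \eqref{crit} is equivalent to
\[
(d-1)n-(d-2)m\ \ge\ \epsilon+\epsilon' .
\]
The two sides are congruent modulo $d$. If the congruence in \eqref{crit} holds, then $0<\epsilon+\epsilon'<d$, so the inequality holds exactly when its left side is positive. For $d=3$ this means $m<2n$, and for $d\ge4$ it means $m<\frac{d-1}{d-2}n$. Finally, for $n\le m<2n$ the congruence in \eqref{crit} says that $m\in\langle d,n\rangle$.
\end{proof}

A pair $(C,P)$ depends on $n-1$ parameters, and the genus of $C$ is $(d-1)(n-1)/2$. So $d=3$ is the last case in which there are as many parameters as conditions. In this case we use the principle that a submersive Betti map produces torsion points; see Andr\'e, Corvaja and Zannier \cite{ACZ}.

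\begin{theorem}\label{trig}
Let $p=0$, and let $n\ge4$ be prime to $3$. Then all sufficiently large integers are $(n,3)$-reachable over $k$.
\end{theorem}

\begin{proof}
As in Lemma \ref{rank}, reachability is expressed by a sentence in the language of rings. So we may assume that $k=\C$.

Let $S$ be the variety of monic squarefree polynomials of degree $n$, or a connected finite \'etale cover of it carrying a level structure. Let $\mathcal A\to S$ be the family of Jacobians, of relative dimension $g=n-1$. Let $X\subset\mathcal A$ be the family of curves, embedded by means of $O$.

By Lemma \ref{simple} the geometric generic fibre of $\mathcal A$ is simple. The corresponding fibre of $X$ is a curve in it, so the multiples of $X$ are Zariski dense. By the same lemma, the image of $X$ in the universal abelian variety has dimension at least $(n-2)+1=g$. Lemma \ref{gao} now shows that the image of $X$ under the Betti map contains an open box in $(\R/\Z)^{2g}$. Let $\delta>0$ be the length of its shortest side.

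Write $\phi$ for Euler's function and $\omega(m)$ for the number of prime factors of $m$. By inclusion and exclusion, an open interval of length $\delta m$ contains at least $\delta\phi(m)-2^{\omega(m)}$ integers prime to $m$. This is positive for all large $m$. The box then contains a point $(j_1/m,\dots,j_{2g}/m)$ with all $j_i$ prime to $m$. The Betti map is a group isomorphism on each fibre, so a point of $X$ with this image has order exactly $m$.
\end{proof}

\end{document}
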